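# Spillover mediation effects in cluster-randomized trials without sequential ignorability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Part of the treatment effect in a cluster-randomized trial may reach an individual through the mediators of other cluster members. Existing identification formulas for this spillover mediation effect assume away unmeasured mediator-outcome confounding. We show that variation in cluster size can replace that assumption. If members are exchangeable, size is randomized, and peers act through the composition of their mediators, then the average effect of peer composition is point identified under arbitrary unmeasured cluster-level and individual-level confounding, with no model for the mediator or the outcome. It equals the observed regression on composition extrapolated to zero peers. We give a necessary and sufficient condition on the set of cluster sizes, and extend identification to a class of informative cluster sizes and to sparse networks with latent homophily. For bounded cluster sizes, we determine the worst-case width of the identified set up to a constant factor. We also obtain the exact minimax exponent, which is given by a harmonic measure, and show that clusters of logarithmic size suffice to approach the best exponent over all designs.

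## 1. Introduction

A cluster-randomized trial (CRT) randomizes the treatment but not the mediator. The *spillover mediation effect* (SME), which is the part of the treatment effect carried by other members' mediators, is especially exposed to confounding. Anything a cluster shares, such as the quality of program delivery or the sorting of households, can move the peers' mediators and one's own outcome together. This is the correlated effects problem of Manski (1993).

VanderWeele (2010) and VanderWeele et al. (2013) introduced the SME. Cheng and Li (2024) developed its efficiency theory under sequential ignorability and a between-individual cross-world independence, and noted that neither can be verified. Ham et al. (2026) accommodated post-treatment confounders through interventional effects, and Ohnishi et al. (2026) developed sensitivity analyses. None of these point identifies the effect under an unmeasured confounder. Negative controls can do so, but require proxies of the confounder (Egami and Tchetgen Tchetgen, 2024). In econometrics, Hoxby (2000) exploited chance variation in group composition. Lee (2007), Graham (2008), Davezies et al. (2009) and Kuersteiner et al. (2023) used variation in group size to identify the coefficients of linear-in-means models and related parametric specifications with additive group effects.

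This article shows that size variation identifies spillover effects nonparametrically. The confounder may have any dimension and may modify every effect in any way. First, we give an explicit identification formula and characterize exactly which size distributions permit identification (Theorem 1). For the natural SME, a baseline survey of the mediator also removes the need for cross-world independence. Second, we allow size to be informative and to affect the outcome additively (Theorem 2). Finally, we determine what can be learned with bounded sizes (Theorem 3) and with finitely many clusters (Theorem 4).

Several tools come from elsewhere. Goff (2024) characterized identification by linear combinations across instrument values. Davezies et al. (2021) used Chebyshev approximation to bound average effects in fixed effects logit models. The duality argument behind our lower bound follows work on population recovery (Moitra and Saks, 2013; Polyanskiy et al., 2017; Polyanskiy and Wu, 2019). Extrapolation in a noise level recalls Cook and Stefanski (1994), although we extrapolate toward infinite noise. To our knowledge, the use of size to remove unrestricted confounding is new.

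## 2. Preliminaries

### 2.1 Notation and data structure

We observe $K$ clusters, and omit the cluster index $i$ when possible. A cluster has treatment $A\in\{0,1\}$ and $N$ members, so each member has $D=N-1$ peers. Write $s_n=\mathbb P(D=n)$ and call $(s_n)$ the *size design*. Member $j$ has a mediator $M_j\in\{1,\dots,d\}$, with $d\ge2$, and an outcome $Y_j\in[0,1]$. All statements may be read conditionally on cluster-level baseline covariates.

The *composition* $X_j$ is the vector of proportions of $j$'s peers at each mediator level. The leave-one-out mean used in the working models of Cheng and Li (2024) is a function of $X_j$. For a composition $x$, let $b=b(x)$ be the least number of peers that can have that composition. Then $x$ is possible with $n$ peers exactly when $b$ divides $n$.

The potential mediator is $M_j(a)$. The potential outcome under treatment $a$, own mediator $m$ and peer composition $x$ is $Y_j(a,m,x)$.

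### 2.2 A motivating example

Suppose two kinds of treated clusters are equally common. A binary mediator has prevalence $0.3$ in the first kind and $0.7$ in the second. The outcome is always $0$ in the first kind and always $1$ in the second, so there is no spillover.

Compare individuals whose $n$ peers all have a positive mediator with individuals whose $n$ peers all have a negative one. The difference in mean outcomes is

$$\frac{0.7^n-0.3^n}{0.7^n+0.3^n}.$$

This is $0.40$, $0.69$ and $0.85$ for $n=1,2,3$, so every size gives the wrong answer. At $n=0$ the expression gives the right one. The composition of a large group reveals the kind of cluster, whereas that of a small group is mostly chance. In the limit of no peers, composition behaves as if it had been randomized. We show that this limit is determined by the data in general.

## 3. Causal estimands, assumptions, and identification

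Our basic estimand is the *spillover curve*

$$\psi(x)=\mathbb E\{Y_j(1,M_j(1),x)\}.$$

Fix a target number of peers $n^*\ge1$ with $s_{n^*}>0$. Let $X_j(a)$ be the composition of the potential mediators of $n^*$ peers under treatment $a$. The natural SME is

$$\mathrm{SME}=\theta-\tau,\qquad \theta=\mathbb E\{Y_j(1,M_j(1),X_j(1))\},\qquad \tau=\mathbb E\{Y_j(1,M_j(1),X_j(0))\}.$$

Averaging over $n^*$ gives the cluster-average or individual-average SME of Cheng and Li (2024), depending on the weights. With $F_a(x)=\mathbb P(X_j=x\mid A=a,D=n^*)$, the interventional analogue is

$$\mathrm{ISME}=\sum_x\psi(x)\{F_1(x)-F_0(x)\}.$$

**Assumption 1** (*Consistency and composition*). $M_j=M_j(A)$ and $Y_j=Y_j(A,M_j,X_j)$.

**Assumption 2** (*Cluster randomization*). Clusters are independent and identically distributed. Treatment is independent of size and of all latent and potential variables, with $\mathbb P(A=1)=\rho\in(0,1)$.

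**Assumption 3** (*Exchangeable members*). There is an unobserved cluster-level variable $U$ such that, given $U$, the collections $\{M_j(a),Y_j(a,m,x):\text{all }a,m,x\}$, $j=1,2,\dots$, are independent, identically distributed, and independent of $N$.

**Assumption 4** (*Positivity*). $p_m(U)=\mathbb P\{M_j(1)=m\mid U\}>0$ almost surely, for every $m$.

**Assumption 5** (*Randomized size*). $N$ is independent of $U$.

None of these is an ignorability assumption for the mediator. The law of a member's potential variables given $U$ is arbitrary, so a member's own mediator and outcome may also share unmeasured causes, including causes induced by treatment. If an investigator enrolls a randomized number of members from an infinite exchangeable sequence, de Finetti's theorem supplies $U$. The substantive restrictions are that peers affect the outcome only through composition, and that enrolling more members does not change anyone's mediator.

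The natural SME also needs a link between the two arms. Either of the following suffices.

**Assumption 6** (*Linking the arms*). One of the following holds.

- (a) $Y_j(1,M_j(1),x)$ is independent of $X_j(0)$ for every $x$.
- (b) Each cluster supplies a baseline composition $B$. Given $U$, it has the law of $X_j(0)$ and is independent of $A$, $N$ and the members' potential variables.

Version (a) is implied by the sequential ignorability and cross-world assumptions of Cheng and Li (2024), but it leaves confounding within the treated arm unrestricted. Version (b) imposes no independence between the two arms. It holds if a separate sample of $n^*$ people is surveyed before the trial and a cluster's mediator distribution is stable under control.

To state the result, fix $x$, and let $\kappa_\ell$ be the probability that $b\ell$ independent draws from the distribution $x$ have composition exactly $x$. Define

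$$T_x(p)=\prod_{m:\,x_m>0}(p_m/x_m)^{bx_m}=\exp\{-b\,\mathrm{KL}(x\Vert p)\},\qquad T=T_x(p(U))\in(0,1].$$

Let $g(x,U)=\mathbb E\{Y_j(1,M_j(1),x)\mid U\}$ and $Z=N^{-1}\sum_jY_j\mathbf 1\{X_j=x\}$. For $\ell$ with $s_{b\ell}>0$, define the observable quantity

$$q_\ell=\kappa_\ell^{-1}\,\mathbb E(Z\mid A=1,D=b\ell).$$

Given $U$, the composition of $b\ell$ treated peers equals $x$ with probability $\kappa_\ell T^\ell$, independently of member $j$'s potential variables. Hence

$$q_\ell=\mathbb E\{g(x,U)\,T^\ell\},\qquad\text{whereas}\qquad\psi(x)=\mathbb E\{g(x,U)\}.\tag{1}$$

The causal estimand is therefore the zeroth term of an observed moment sequence.

For negative results we use the submodel $\mathcal M_\eta$, in which Assumptions 1–5 hold and $p(U)$ lies in $\mathcal P_\eta=\{p:\min_mp_m\ge\eta\}$, for a fixed $0<\eta<1/d$.

**Theorem 1.** *Suppose Assumptions 1–5 hold.*

*(i) The value $\psi(x)$ is identified if*

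$$\sum_{\ell\ge1:\ s_{b\ell}>0}\frac1\ell=\infty.\tag{2}$$

*If $s_{b\ell}>0$ for all $\ell\ge1$, then*

$$\psi(x)=\lim_{L\to\infty}\sum_{\ell=1}^L(-1)^{\ell-1}\binom L\ell q_\ell.\tag{3}$$

*(ii) If (2) fails, $\psi(x)$ is not identified, even in $\mathcal M_\eta$ with binary outcomes.*

*(iii) If (2) holds with $n^*$ in place of $b$, the ISME is identified. Under Assumption 6, this condition is necessary and sufficient for identification of the natural SME.*

Condition (2) is the classical Müntz condition. It holds, for example, whenever all sufficiently large sizes occur. The model is also falsifiable, because (1) forces $(q_\ell)$ to be the moment sequence of a positive measure on $[0,1]$.

**Remark 1** (*Continuous mediators*). Suppose $M_j(1)$ has a positive, continuous density $f_U$ given $U$, bounded by a constant $\bar f$. Interpret composition as the empirical distribution, and suppose $g$ is continuous in the peers' mediator values. The product of the peers' joint density and the outcome regression is then continuous, so it is identified at every point. At $\ell$ copies of $(m_1,\dots,m_b)$ it equals $\bar f^{\,b\ell}\,\mathbb E(gT^\ell)$, where $T=\prod_k\{f_U(m_k)/\bar f\}$. Thus (1) and Theorem 1(i) carry over.

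Cluster size is often informative, and we next relax Assumption 5.

**Assumption 5′** (*Informative size*). There are an unknown probability measure $\mu_0$ and an unknown function $\vartheta$, bounded above, such that the law of $U$ given $D=n$ is proportional to $e^{n\vartheta(u)}\mu_0(du)$ whenever $s_n>0$.

This holds if $D$ is Poisson with an arbitrary bounded positive mean $\lambda(U)$, or negative binomial with a common shape and an arbitrary mean. It is preserved by any further selection on size. If singleton clusters occur, $\mu_0$ is the law of $U$ among them. Define

$$\psi_0(x)=\int g(x,u)\,\mu_0(du),\qquad \bar y_x(n)=\mathbb E(Y_j\mid A=1,D=n,X_j=x).$$

**Theorem 2.** *Suppose Assumptions 1–4 and 5′ hold, except that $Y_j=Y_j(A,M_j,X_j)+\beta(A,N)$ for an arbitrary unknown function $\beta$. Let $x$ and $x'$ be compositions of $n^*$ peers, and let (2) hold with $n^*$ in place of $b$.*

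*Then $n\mapsto\bar y_x(n)-\bar y_{x'}(n)$, defined on the observed positive multiples of $n^*$, has a unique extension to a quotient of bounded holomorphic functions on $\operatorname{Re}z>0$. The limit of this extension as $z\downarrow0$ is $\psi_0(x)-\psi_0(x')$, which is therefore identified.*

The identified contrast averages cluster-specific causal effects with positive weights that do not depend on $x$ or $x'$. It vanishes if there is no spillover, and it is the population effect if $\vartheta$ is constant. Theorem 2 also identifies the ISME computed with $\psi_0$, because the weights $F_1-F_0$ sum to zero.

The argument has two further consequences. The first concerns the natural indirect and direct effects. These involve changing one's own mediator, so we need ignorability within clusters, although $U$ remains unrestricted.

**Corollary 1.** *Suppose Assumptions 1–5 hold with $X_j$ replaced by the composition $\bar X$ of the whole cluster. Suppose that, given $U$, member $j$'s potential mediators are independent of that member's potential outcomes. Let $\mathbb P(N=N^*)>0$ and $\sum_{\ell:\,\mathbb P(N=\ell N^*)>0}1/\ell=\infty$.*

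*Then $\mathbb E\,Y_j(1,m,x)$ is identified for every composition $x$ of $N^*$ members with $x_m>0$. If Assumption 6(b) holds for $\bar X(0)$, the natural indirect and direct effects in clusters of size $N^*$ are identified.*

The second consequence concerns networks, where the Poisson case of Assumption 5′ arises automatically. Let $K$ individuals have independent, identically distributed latent types $U_j$, which include $M_j$ and the potential outcomes $Y_j(x)\in[0,1]$. Given the types, ties form independently with probability $W(U_j,U_k)/K$, where $W$ is an unknown symmetric function with $0\le W\le\bar W$. We observe the ties, the mediators, and $Y_j=Y_j(X_j)$, where $X_j$ is the composition of $j$'s neighbors. Put

$$\lambda_m(u)=\mathbb E[W(u,U_k)\mathbf 1\{M_k=m\}],\qquad\lambda=\sum_m\lambda_m.$$

**Corollary 2.** *If $\lambda_m(U_j)>0$ almost surely for every $m$, then*

$$\mathbb E\{Y_j(x)e^{-\lambda(U_j)}\}\big/\mathbb E\{e^{-\lambda(U_j)}\}$$

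*is identified from a single network as $K\to\infty$.*

This is the mean outcome that isolated individuals would have with neighbors of composition $x$. Shalizi and Thomas (2011) showed that latent homophily generally confounds peer influence. Corollary 2 avoids their obstruction through the composition restriction, which Li and Wager (2022) used for randomized experiments on graphons.

## 4. Bounds and minimax estimation

Throughout this section, $J=[\delta,\Delta]$ is the range of $T_x$ on $\mathcal P_\eta$. We have $0<\delta<\Delta\le1$, and $\Delta=1$ exactly when $x\in\mathcal P_\eta$. Write $\|\cdot\|_J$ for the supremum norm on $J$.

### 4.1 Bounded cluster sizes

For weights $w_\ell$, put $h(t)=1-\sum_{\ell\ge1}w_\ell t^\ell$. By (1),

$$\psi(x)-\sum_\ell w_\ell q_\ell=\mathbb E\{g(x,U)h(T)\}.\tag{4}$$

If $h\ge0$ on $[0,1]$, the right side lies between $0$ and $\mathbb E\,h(T)$. The latter is observable, since $\mathbb E\,T^\ell$ is $q_\ell$ computed with $Y_j\equiv1$. This gives bounds that require no knowledge of $\eta$.

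In $\mathcal M_\eta$ we can determine the worst-case width. Let $C_L$ be the Chebyshev polynomial of the first kind, and put $\sigma=(\Delta+\delta)/(\Delta-\delta)$.

**Theorem 3.** *Suppose that, for $\ell\ge1$, $s_{b\ell}>0$ exactly when $\ell\le L$. The supremum over $\mathcal M_\eta$ of the diameter of the identified set for $\psi(x)$ lies between $\eta/\{2C_L(\sigma)\}$ and $1/C_L(\sigma)$.*

The width thus decreases geometrically in the number of usable sizes.

### 4.2 Optimal rates and size designs

With $\rho$ and the size design known, consider the estimator

$$\widehat\psi_w(x)=\frac1K\sum_{i=1}^K\sum_{\ell\ge1}w_\ell\,\frac{A_i\mathbf 1\{D_i=b\ell\}\,Z_i}{\rho\,s_{b\ell}\,\kappa_\ell}.$$

It requires no nuisance estimation. Since $Z^2\le Z$ and $q_\ell\le\Delta^\ell$, equation (4) gives, throughout $\mathcal M_\eta$,

$$|\mathrm{bias}|\le\|h\|_J,\qquad \mathrm{variance}\le\frac1{K\rho}\sum_\ell\frac{w_\ell^2\Delta^\ell}{s_{b\ell}\kappa_\ell}.\tag{5}$$

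With Chebyshev's inequality, (5) yields a confidence interval that is valid for every $K$.

For $R\ge\Delta$, let $\omega(R)$ be the harmonic measure of $J$ at $0$ in $\{|t|<R\}\setminus J$. This is the probability that planar Brownian motion started at $0$ meets $J$ before the circle $|t|=R$. For $\gamma\ge0$, define

$$\alpha_x(\gamma)=\tfrac12\left\{1-\omega\!\left(\sqrt{\Delta e^{\gamma b}}\right)\right\}\in(0,\tfrac12).$$

Let $\mathcal R_K$ be the minimax mean absolute error for $\psi(x)$ over $\mathcal M_\eta$. The infimum is over all estimators that use the complete data from $K$ clusters.

**Theorem 4.**

*(i) There are $c>0$ and $K_0$, depending only on $x$ and $\eta$, such that $\mathcal R_K\ge cK^{-\alpha_x(0)}$ for all $K\ge K_0$ and every size design.*

*(ii) If $s_n>0$ for all $n\ge1$ and $-n^{-1}\log s_n\to\gamma<\infty$, then $\mathcal R_K=K^{-\alpha_x(\gamma)+o(1)}$. This rate is attained by estimators of the form $\widehat\psi_w(x)$.*

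*(iii) For every $\epsilon>0$ there is a $C$ such that drawing $D$ uniformly from $\{1,\dots,\lceil C\log K\rceil\}$ gives $\mathcal R_K=O(K^{-\alpha_x(0)+\epsilon})$.*

*(iv) Under either version of Assumption 6, parts (i)–(iii) hold for the natural SME, with $\alpha_x$ replaced by its minimum over the compositions of $n^*$ peers. The constants may then depend on $n^*$.*

*If $x\in\mathcal P_\eta$, the optimal exponent is*

$$\alpha_x(0)=\frac2\pi\arctan\sqrt\delta.\tag{6}$$

Unrestricted confounding therefore permits a polynomial rate, but no size design attains the root-$K$ rate uniformly. The exponent (6) tends to $1/2$ as $\delta\to1$, that is, as every cluster's mediator distribution approaches $x$.

## 5. Numerical illustration

Consider a binary mediator whose cluster-specific prevalence lies between $0.3$ and $0.7$. Table 1 evaluates the upper bound of Theorem 3 and the exponent (6).

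**Table 1.** Upper bounds on the width of the identified set for $\psi(x)$ using $b,2b,\dots,Lb$ peers, and the optimal exponent.

| Share of positive peers | $b$ | $\delta$ | $L=1$ | $L=2$ | $L=3$ | $\alpha_x(0)$ |
|---|---|---|---|---|---|---|
| 1/2 | 2 | 0.840 | 0.087 | 0.004 | 0.0002 | 0.47 |
| 2/3 | 3 | 0.425 | 0.403 | 0.089 | 0.019 | 0.37 |
| 7/10 | 10 | 0.034 | 0.935 | 0.776 | 0.592 | 0.12 |

For compositions that arise in small groups, two or three sizes remove nearly all ambiguity. For a composition that needs ten peers and is atypical of some clusters, the problem is much harder. Theorem 4(i) shows that no estimator or size design can improve the exponent.

## 6. Discussion

Investigators can randomize group size in many trials, including trials of group therapy, peer support and classroom interventions. Our results show that doing so can identify a spillover pathway without measuring its confounders.

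Our assumptions and those of Cheng and Li (2024) are not nested. They allow outcomes to depend arbitrarily on peers and on size, and they exclude unmeasured confounding. We allow such confounding, but exclude direct contagion between mediators, effects of peers' other realized characteristics, and effects of size beyond those in Theorem 2. Point identification requires unbounded sizes, so a design with bounded sizes should be analyzed with the bounds of Section 4.1. We have not identified the natural individual mediation effect, and optimal rates under informative size remain open.

## Supplementary Material

### Web Appendix A. Proofs of identification

We use the following consequence of the Blaschke condition (Rudin, 1987, Chapter 15).

> **(B)** A bounded holomorphic function on $\operatorname{Re}z>0$ that vanishes on a set of positive integers with divergent reciprocal sum is identically zero.

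**Proof of Theorem 1(i).** The function $\Phi(z)=\mathbb E\{g(x,U)T^z\}$ is bounded and holomorphic on $\operatorname{Re}z>0$. By (1), $\Phi(\ell)=q_\ell$ whenever $s_{b\ell}>0$. By (2) and (B), two models with the same observed law have the same $\Phi$. Since $T>0$, dominated convergence gives $\Phi(z)\to\psi(x)$ as $z\downarrow0$.

The $L$th sum in (3) equals $\mathbb E[g(x,U)\{1-(1-T)^L\}]$, which also tends to $\psi(x)$. ∎

**Proof of sufficiency in Theorem 1(iii).** If $x$ is a composition of $n^*$ peers, then $b(x)$ divides $n^*$, so (2) holds for $x$. This identifies the ISME. Also, $\theta=\mathbb E(Y_j\mid A=1,D=n^*)$.

Under Assumption 6(a), $\tau=\sum_x\psi(x)F_0(x)$. Under Assumption 6(b), member $j$ is independent of the peers given $U$, so

$$\tau=\sum_x\mathbb E\{g(x,U)\,\mathbb P(B=x\mid U)\}.$$

Replacing $Y_j$ by $Y_j\mathbf 1\{B=x\}$ replaces $g(x,U)$ in (1) by $g(x,U)\mathbb P(B=x\mid U)$. Part (i) therefore identifies each summand. ∎

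**Proof of Theorem 2.** Subtract a constant so that $\vartheta\le0$. Put $H_x(u)=\vartheta(u)-\mathrm{KL}(x\Vert p(u))$, which is finite and nonpositive $\mu_0$-almost surely. Define

$$\Phi_x(z)=\int g(x,u)e^{zH_x(u)}\mu_0(du),\qquad\Psi_x(z)=\int e^{zH_x(u)}\mu_0(du).$$

Both functions are bounded and holomorphic on $\operatorname{Re}z>0$, and $\Psi_x>0$ on the positive axis.

By Bayes' rule, the law of $U$ given $A=1$, $D=n$ and $X_j=x$ is proportional to $e^{nH_x}\mu_0$. Hence $\bar y_x(n)=\beta(1,n+1)+\Phi_x(n)/\Psi_x(n)$, and

$$\bar y_x(n)-\bar y_{x'}(n)=\frac{\Phi_x\Psi_{x'}-\Phi_{x'}\Psi_x}{\Psi_x\Psi_{x'}}(n).$$

This gives an extension of the stated form. If $P/Q$ and $P'/Q'$ are two such extensions, then $PQ'-P'Q$ vanishes at all observed positive multiples of $n^*$. By (B) it vanishes identically, which proves uniqueness. As $z\downarrow0$, we have $\Psi_x\to1$ and $\Phi_x\to\psi_0(x)$, and likewise for $x'$. ∎

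**Proof of Corollary 1.** Put $g_m(x,U)=\mathbb E\{Y_j(1,m,x)\mid U\}$, and let $\bar Y_m$ be the mean outcome among members with mediator $m$. Then

$$\mathbb E[\bar Y_m\mathbf 1\{\bar X=x\}\mid A=1,N=b\ell]=\kappa_\ell\,\mathbb E\{g_m(x,U)T^\ell\}.$$

The proof of Theorem 1(i) therefore identifies $\mathbb E\,g_m(x,U)$. By exchangeability and Assumption 6(b),

$$\mathbb E\,Y_j\{1,M_j(0),\bar X(0)\}=\sum_x\sum_{m:\,x_m>0}x_m\,\mathbb E\{g_m(x,U)\,\mathbb P(B=x\mid U)\}.$$

Each term is identified by multiplying outcomes by $\mathbf 1\{B=x\}$. The natural indirect and direct effects are contrasts between this quantity and the two observed arm means. ∎

**Proof of Corollary 2.** Fix a count vector $c=b\ell x$. Let $Z_j$ equal $Y_j$ if $j$ has exactly $c_m$ neighbors at each level $m$, and zero otherwise.

Given $U_1$, the neighbor counts of individual 1 are multinomial with $K-1$ trials and cell probabilities $\lambda_m(U_1)/K$. They converge to independent Poisson variables. Given $(U_1,U_2)$, individuals 1 and 2 are tied with probability $O(1/K)$, and each other individual is tied to both with probability $O(1/K^2)$. Their two count vectors are therefore asymptotically independent. By dominated convergence, $\operatorname{Cov}(Z_1,Z_2)\to0$, and

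$$\frac{\prod_mc_m!}{\bar W^{b\ell}}\cdot\frac1K\sum_jZ_j\ \xrightarrow{\ L^2\ }\ \mathbb E\{Y_1(x)e^{-\lambda(U_1)}S^\ell\},\qquad S=\prod_m\{\lambda_m(U_1)/\bar W\}^{bx_m}\in(0,1].$$

Applying the sums in (3) to these limits recovers $\mathbb E\{Y_1(x)e^{-\lambda(U_1)}\}$. In the same way, the proportion of isolated individuals converges to $\mathbb E\,e^{-\lambda(U_1)}$. ∎

### Web Appendix B. Two lemmas

For a signed measure $\nu$ on $J$, let $\|\nu\|$ be its total variation norm and put $\nu_\ell=\int t^\ell\,d\nu$.

**Lemma 1.** *Given $\varepsilon_\ell\in[0,\infty]$ for $\ell\ge1$, there is a $\nu$ with $\|\nu\|\le1$, $|\nu_\ell|\le\varepsilon_\ell$ for all $\ell\ge1$, and*

$$\nu_0=\inf_w\Big\{\Big\|1-\sum_\ell w_\ell t^\ell\Big\|_J+\sum_\ell\varepsilon_\ell|w_\ell|\Big\}.$$

*The infimum is over finitely supported $w$, with the convention $\infty\cdot0=0$.*

*Proof.* Replacing the constant $1$ by $\varphi\in C(J)$ in the infimum defines a seminorm $\|\varphi\|_*$. It satisfies $\|\varphi\|_*\le\|\varphi\|_J$ and $\|t^\ell\|_*\le\varepsilon_\ell$. The Hahn–Banach theorem gives a linear functional dominated by this seminorm and equal to $\|1\|_*$ at $1$. Let $\nu$ be its Riesz representation. ∎

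Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ for the squared Hellinger distance between the observed laws of one complete cluster.

**Lemma 2.** *For any size design and any $\nu$ with $\|\nu\|\le1$, there are two models $P_\pm$ in $\mathcal M_\eta$, with binary outcomes and satisfying both versions of Assumption 6, such that*

$$\psi_+(x)-\psi_-(x)=\frac\eta2\,\nu_0,\qquad H^2(P_+,P_-)\le\sum_{\ell\ge1}s_{b\ell}\,\frac{\nu_\ell^2}{\Delta^\ell}.$$

*If $n^*=b\ell^*$, then also*

$$|\mathrm{SME}_+-\mathrm{SME}_-|\ge\frac\eta2\big(d^{-n^*}|\nu_0|-|\nu_{\ell^*}|\big).$$

*Proof.* Relabel the mediator levels so that $x_1\ge1/d$. Join a minimizer of $T_x$ on $\mathcal P_\eta$ to a maximizer by a segment. For $t\in J$, let $p(t)$ be the first point on the segment with $T_x(p(t))=t$.

Let $\mu$ be the probability measure consisting of $|\nu|/2$ and an additional atom of mass $1-\|\nu\|/2\ge1/2$ at $\Delta$. Put

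$$f(t)=\frac{\eta}{2p_1(t)}\,\frac{d\nu}{d\mu}(t),$$

so that $|f|\le1$.

Under $P_\pm$, take $U=(t,V)$, where $t\sim\mu$ and $V$ given $t$ is Bernoulli with mean $\{1\pm f(t)\}/2$. Draw the $M_j(1)$ independently from $p(t)$. Draw the $M_j(0)$ and the baseline mediators uniformly, independently of everything else. Set $Y_j(1,1,x)=V$ and set every other potential outcome to zero. All the assumptions hold.

Since $p_1f\,d\mu=(\eta/2)\,d\nu$, we obtain

$$\psi_+(x)-\psi_-(x)=\tfrac\eta2\nu_0,\qquad\theta_+-\theta_-=\tfrac\eta2\kappa_{\ell^*}\nu_{\ell^*},\qquad\tau_+-\tau_-=\tfrac\eta2F_0(x)\nu_0.$$

As $F_0(x)\ge d^{-n^*}$ and $\kappa_{\ell^*}\le1$, this proves the first and last claims.

The treatment, size, mediators and $B$ have the same joint law under both models. All outcomes are zero unless, for some $\ell\ge1$, we have $A=1$, $D=b\ell$, and the cluster's mediator counts equal $b\ell x+(1,0,\dots,0)$. On that event the outcomes reveal $V$, and the arrangement of the mediators is uniform and independent of $V$.

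Given $A=1$, $D=b\ell$ and $t$, these counts have probability $c_\ell\,p_1(t)\,t^\ell$, where

$$c_\ell=\kappa_\ell\,\frac{b\ell+1}{b\ell x_1+1}\le d.$$

Given $A=1$ and $D=b\ell$, the two cells with these counts and $V=1$ or $V=0$ thus have probabilities $(a_\ell\pm e_\ell)/2$ and $(a_\ell\mp e_\ell)/2$, where

$$a_\ell=c_\ell\int p_1t^\ell\,d\mu\ge\tfrac12c_\ell\eta\Delta^\ell,\qquad e_\ell=\tfrac12c_\ell\eta\nu_\ell.$$

Because $(\sqrt u-\sqrt v)^2\le(u-v)^2/(u+v)$, the two cells together contribute at most

$$2e_\ell^2/a_\ell\le d\eta\,\nu_\ell^2/\Delta^\ell\le\nu_\ell^2/\Delta^\ell.$$

Multiplying by $\rho s_{b\ell}\le s_{b\ell}$ and summing over $\ell$ proves the second claim. ∎

### Web Appendix C. Proofs of nonidentification and bounds

**Proof of Theorem 1(ii) and of necessity in (iii).** We use the Remez-type inequality of Borwein and Erdélyi (1997). If $\mathcal L$ is a set of positive integers with $\sum_{\ell\in\mathcal L}1/\ell<\infty$, and $J\subset[\delta,1]$ has positive length, then there is a $C<\infty$ such that

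$$\sup_{[0,\delta]}|h|\le C\|h\|_J\quad\text{for all }h\in\operatorname{span}\{1,t^\ell:\ell\in\mathcal L\}.$$

Take $\mathcal L=\{\ell\ge1:s_{b\ell}>0\}$. Apply Lemma 1 with $\varepsilon_\ell=0$ on $\mathcal L$ and $\varepsilon_\ell=\infty$ elsewhere. Every polynomial with finite cost in the infimum belongs to this span and has $h(0)=1$, so $\nu_0\ge1/C$. Lemma 2 gives two models with the same observed law and different values of $\psi(x)$.

For the SME, choose $x=(1/n^*,1-1/n^*,0,\dots,0)$. Then $b=n^*$ and $\ell^*=1\in\mathcal L$, so $\nu_{\ell^*}=0$. By Lemma 2, the two SMEs differ. ∎

**Proof of Theorem 3.** By Chebyshev's extremal theorem, the minimum of $\|h\|_J$ over polynomials of degree at most $L$ with $h(0)=1$ is $1/C_L(\sigma)$. For the minimizer, (1) gives

$$\Big|\psi(x)-\tfrac12-\sum_\ell w_\ell\big(q_\ell-\tfrac12\mathbb E\,T^\ell\big)\Big|=\big|\mathbb E[\{g(x,U)-\tfrac12\}h(T)]\big|\le\frac1{2C_L(\sigma)}.$$

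The sum is observable, which proves the upper bound. For the lower bound, apply Lemma 1 with $\varepsilon_\ell=0$ for $\ell\le L$ and $\varepsilon_\ell=\infty$ otherwise. This gives $\nu_0=1/C_L(\sigma)$, and Lemma 2 completes the proof. ∎

### Web Appendix D. Proof of Theorem 4

**Step 1: the harmonic measure.** Consider the disc $|t|<R$ slit along $[\delta,R]$, and put $\zeta=(R-t)/(R+t)$ and $\zeta_0=(R-\delta)/(R+\delta)$. The map $t\mapsto(\zeta^2-\zeta_0^2)^{1/2}$ sends this domain onto the right half-plane. It sends the slit to $i[-\zeta_0,\zeta_0]$ and the origin to $(1-\zeta_0^2)^{1/2}$. The harmonic measure of the slit at the origin is therefore $(2/\pi)\arcsin\zeta_0$. Taking $R=\Delta=1$ and using $\arccos\{(1-\delta)/(1+\delta)\}=2\arctan\sqrt\delta$ gives (6).

The function $\omega$ is nondecreasing, and we check that it is continuous on $[\Delta,\infty)$. For $\Delta<R<R'$, comparison with the annulus $\Delta<|t|<R'$ and the maximum principle give

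$$0\le\omega(R')-\omega(R)\le\frac{\log(R'/R)}{\log(R'/\Delta)}.$$

Since $J\subset[\delta,R]$, we also have $\omega(R)\le(2/\pi)\arcsin\{(R-\delta)/(R+\delta)\}$, with equality at $R=\Delta$. This gives continuity at $\Delta$.

**Step 2: lower bounds.** Fix $R\ge\Delta$, and suppose $\Sigma\ge1$ is a finite upper bound for $\sum_\ell s_{b\ell}R^{2\ell}/\Delta^\ell$. Put $\varepsilon=(4K\Sigma)^{-1/2}$ and $\omega=\omega(R)$.

For a polynomial $h=1-\sum_\ell w_\ell t^\ell$, let $G=1+\sum_\ell|w_\ell|R^\ell$, which bounds $|h|$ on $|t|\le R$. The two-constants theorem (Ransford, 1995, Section 4.3) gives

$$1=|h(0)|\le\|h\|_J^{\omega}\,G^{1-\omega}.$$

Therefore

$$\|h\|_J+\varepsilon\sum_\ell|w_\ell|R^\ell=\|h\|_J+\varepsilon G-\varepsilon\ \ge\ \|h\|_J^\omega(\varepsilon G)^{1-\omega}-\varepsilon\ \ge\ \varepsilon^{1-\omega}-\varepsilon.$$

Lemma 1 with $\varepsilon_\ell=\varepsilon R^\ell$ yields a $\nu$ with $\nu_0\ge\varepsilon^{1-\omega}-\varepsilon$. The models of Lemma 2 then satisfy $H^2\le\varepsilon^2\Sigma=1/(4K)$, so their $K$-fold products are at total variation distance at most $1/2$. Le Cam's two-point inequality gives

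$$\mathcal R_K\ge\tfrac14|\psi_+(x)-\psi_-(x)|\ge\tfrac\eta8(\varepsilon^{1-\omega}-\varepsilon).$$

Since $\omega>0$, the right side is of order $K^{-(1-\omega)/2}$.

For $R=\sqrt\Delta$, we may take $\Sigma=1$ under every design. This proves (i), and the lower bound in (ii) for $\gamma=0$. For $\gamma>0$, any $R$ with $\Delta<R<\sqrt{\Delta e^{\gamma b}}$ gives a finite $\Sigma$. Letting $R$ increase to that limit and using Step 1 proves the lower bound in (ii).

**Step 3: construction of the weights.** Fix $R>\sqrt{\Delta e^{\gamma b}}$, so that $R>\Delta$, and put $\omega=\omega(R)$. Let $F$ map the doubly connected domain $\{|t|<R\}\setminus J$ conformally onto an annulus $\{r<|z|<1\}$, with $J$ corresponding to the inner circle.

The map is unique up to rotation and the domain is symmetric about the real axis. We may therefore normalize it so that $F(\bar t)=\overline{F(t)}$. The function $\log|F|/\log r$ is the harmonic measure of $J$. Hence $F(0)$ is real and $|F(0)|=r^\omega$.

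On the two sides of the slit, the boundary values of $F$ are complex conjugates of modulus $r$, so their product is $r^2$. For an integer $k\ge1$, the function

$$Q_k=F^k+(r^2/F)^k$$

thus has equal boundary values on the two sides. By Morera's theorem and boundedness at the endpoints, it extends holomorphically to $|t|<R$. It satisfies $|Q_k|\le2$ on the disc and $|Q_k|\le2r^k$ on $J$. Its two terms have the same sign at $0$, so $|Q_k(0)|\ge r^{k\omega}$.

Write $h=Q_k/Q_k(0)=1-\sum_{\ell\ge1}w_\ell t^\ell$. The coefficients are real by symmetry. The bounds above and Cauchy's estimate give

$$\|h\|_J\le2r^{k(1-\omega)},\qquad|w_\ell|\le2r^{-k\omega}R^{-\ell}.\tag{7}$$

Since $R>\Delta$, the series converges absolutely and uniformly on $J$, so (4) and (5) apply.

**Step 4: upper bounds.** Choose $k$ with $rK^{-1/2}<r^k\le K^{-1/2}$. The method of types gives $\kappa_\ell\ge(b\ell+1)^{-d}$ (Cover and Thomas, 2006, Section 11.1). Under the conditions of (ii), it follows that

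$$\sum_\ell\frac{\Delta^\ell R^{-2\ell}}{s_{b\ell}\kappa_\ell}<\infty.$$

By (5) and (7), the bias and the standard deviation are both $O(K^{-(1-\omega)/2})$. Letting $R$ decrease to $\sqrt{\Delta e^{\gamma b}}$ and using Step 1 completes the proof of (ii).

For (iii), choose $R>\sqrt\Delta$ with $\{1-\omega(R)\}/2\ge\alpha_x(0)-\epsilon/2$. Keep only the weights with $\ell\le L=\lfloor\lceil C\log K\rceil/b\rfloor$. By (7), the additional bias is $O\{K^{1/2}(\Delta/R)^L\}$, which is $O(K^{-1/2})$ for large $C$. Since $1/s_{b\ell}=O(\log K)$ for these $\ell$, the variance is $O(K^{-(1-\omega)}\log K)$. This proves (iii).

**Step 5: the natural SME.** For the lower bounds, choose the composition $x$ of $n^*$ peers with the smallest exponent. In Step 2, $|\nu_{\ell^*}|\le\varepsilon R^{\ell^*}$ is negligible compared with $\nu_0$. Lemma 2 therefore separates the two SMEs by the same order as the two values of $\psi(x)$.

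For the upper bounds, estimate $\theta$ and $F_0$ by inverse probability weighting among clusters with $D=n^*$. The errors are $O\{(Ks_{n^*})^{-1/2}\}$, which is negligible because every exponent is below $1/2$. Under Assumption 6(a), estimate $\tau$ by $\sum_x\widehat F_0(x)\widehat\psi_w(x)$, with each $\widehat\psi_w(x)$ clipped to $[0,1]$. Under Assumption 6(b), sum over $x$ the estimators $\widehat\psi_w(x)$ computed from the outcomes $Y_j\mathbf 1\{B=x\}$, for which (5) still holds. In both cases the sum has finitely many terms, and the smallest exponent determines the rate. ∎
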